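# A short proof of the Biler–Imbert–Karch theorems for the nonlocal porous medium equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of existence and sharp $L^1\to L^p$ decay for sign-changing weak solutions of $\partial_tu=\nabla\cdot(|u|\nabla^{\alpha-1}(|u|^{m-2}u))$. The solution is obtained in a single limit from an ordinary differential equation. The decay follows from a maximum principle, without iteration. We also derive the explicit Barenblatt profiles from the formula for the sum of the roots of a quadratic.

## 1. Introduction

Let $\nabla^{\alpha-1}$ be the Fourier multiplier on $\mathbb R^d$, $d\ge1$, with symbol $i\xi|\xi|^{\alpha-2}$. Write
$$s^{[\gamma]}=|s|^\gamma\operatorname{sgn}s,\qquad G(s)=s^{[m-1]},\qquad \lambda=\frac1{d(m-1)+\alpha},\qquad Q_T=(0,T)\times\mathbb R^d .$$
We consider the equation
$$\partial_tu=\nabla\cdot\big(|u|\,\nabla^{\alpha-1}G(u)\big).\tag{1}$$

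**Theorem 1 (existence and decay).** *Let $0<\alpha<2$ and $m>\max\{\alpha,\,1+\frac{1-\alpha}d\}$. Let $u_0\in L^1(\mathbb R^d)$, or more generally let $u_0$ be a finite signed measure with total variation $\|u_0\|_1$. There is a function $u$ on $(0,\infty)\times\mathbb R^d$ with the following properties.*

*(a) For all $T,R>0$ we have $\nabla^{\alpha-1}G(u)\in L^1((0,T)\times B_R)$, and both $u$ and $J=-|u|\nabla^{\alpha-1}G(u)$ belong to $L^1(Q_T)$. With $u(0)=u_0$,*
$$\int\varphi(t_2)u(t_2)-\int\varphi(t_1)u(t_1)=\int_{t_1}^{t_2}\!\!\int\big(u\,\partial_t\varphi+J\cdot\nabla\varphi\big)\,dx\,dt\tag{2}$$
*for all $0\le t_1<t_2$ and $\varphi\in C_c^\infty(\mathbb R\times\mathbb R^d)$.*

*(b) For all $t>0$ and $1\le p\le\infty$,*
$$\|u(t)\|_p\le C(d,\alpha,m)\,\|u_0\|_1^{\lambda(\alpha+d(m-1)/p)}\;t^{-d\lambda(1-1/p)}.$$

*(c) For all $t>0$ we have $\int u(t)=\int u_0$. If $u_0\in L^p$ with $1\le p\le\infty$, then $\|u(t)\|_p\le\|u_0\|_p$. If $u_0\ge0$, then $u\ge0$.*

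Part (a) says that $u$ is a weak solution in the sense of [1]. The test functions there are only required to be continuous at $t=0$. For those, let $t_1\downarrow0$ in (2), noting that (2) and the $L^1$ bound give $u(t_1)\to u_0$ weak-$*$ as measures.

**Theorem 2 (Barenblatt profiles).** *Let $0<\alpha\le2$, $m>1$, and*
$$\Phi(y)=\big(k(1-|y|^2)_+^{\alpha/2}\big)^{\frac1{m-1}},\qquad k=\frac{\lambda\,d\,\Gamma(\frac d2)}{2^\alpha\,\Gamma(1+\frac\alpha2)\,\Gamma(\frac{d+\alpha}2)}.$$
*Then $U(t,x)=t^{-d\lambda}\Phi(t^{-\lambda}x)$ is a weak solution of (1) on $(\eta,T)\times\mathbb R^d$ for all $0<\eta<T$. It satisfies (1) pointwise for $|x|\ne t^\lambda$, and it is Hölder continuous with exponent $\min\{\frac\alpha{2(m-1)},1\}$ at the interface $|x|=t^\lambda$.*

### Previous results

Both theorems are due to Biler, Imbert and Karch [1]. They state Theorem 1 for $u_0\in L^1$. Their range of $m$ is the same as ours for $\alpha\le1$. For $1<\alpha<2$ they require $m>3-2/\alpha$, which is stronger than $m>\alpha$.

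Their proof of Theorem 1 solves a viscous regularization, in different spaces for $\alpha\le1$ and $\alpha>1$. It then uses maximal parabolic regularity, the Stroock–Varopoulos and Nash inequalities, Moser–Alikakos iteration, Triebel–Lizorkin embeddings and four successive limits. Their proof of Theorem 2 uses the Weber–Schafheitlin integral, hypergeometric functions and analytic continuation. The identity behind it is a form of Getoor's formula [2]; see also Dyda [3].

For $m=2$ and $u\ge0$, existence is due to Caffarelli and Vázquez [4], and a gradient flow construction is given in [5]. Stan, del Teso and Vázquez [6] treat a power mobility and nonnegative measure data with a four-parameter approximation. Sign-changing solutions with general powers in both the mobility and the pressure are constructed by Nguyen and Vázquez [7] in bounded domains, and by Dao and Díaz [8] in $\mathbb R^d$. These constructions also pass through a chain of regularized problems.

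Recently del Teso, Gómez-Castro and Jakobsen [9] proved convergence of an upwind lattice scheme for the model of [6], with bounded nonnegative data in a bounded domain. Their analysis uses fractional powers of the discrete Laplacian and two energy estimates.

### What is new

The contribution is the proof. The wider range of $m$ and the measure data come at no extra cost, and in view of [6–8] we claim no priority for them. There are three simplifications.

1. We write $\nabla^{\alpha-1}$ as a superposition of flows along segments and cut each segment into $n$ equal pieces. The discrete divergence of the resulting velocity telescopes *exactly* to a truncated fractional Laplacian. The approximate problem is an ODE, so it needs neither regularity theory nor lattice kernel estimates.
2. The sharp $L^\infty$ decay is obtained at a single maximum point. All exponents and all initial data are then handled together in one limit.
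3. The profile identity follows from the layer-cake formula and Vieta's formula.

Beyond basic integration theory and the Fourier transform of the Gaussian, we use only two standard theorems. One is the Picard–Lindelöf theorem in a Banach space. The other is Helly's theorem: a uniformly bounded sequence of functions of uniformly bounded variation on an interval has a subsequence that converges at every point.

Several ingredients have known origins. Approximating the velocity so that its divergence is an integral operator obeying the maximum principle is an idea of [6], and it is combined with upwinding in [9]. Spreading a pair interaction along a segment goes back to Irving and Kirkwood [10]. The numerical flux and its entropy inequality are classical [11, 12]. The estimate at a maximum point follows Córdoba–Córdoba [13] and Constantin–Vicol [14]. Reduction to chords appears in [3], and Vieta's formula is used as in the Boole–Loomis lemma [15].

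## 2. The fractional gradient

Let $0<\alpha<2$. Put $D_zg(x)=g(x+z)-g(x)$ and
$$d\mu(z)=\alpha\kappa\,|z|^{-d-\alpha}dz,\qquad \kappa=\frac{2^{\alpha-2}\,\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\,\Gamma(1-\frac\alpha2)} .$$
For $g\in C_c^\infty$ we have the standard formula
$$\nabla^{\alpha-1}g(x)=\frac1\alpha\int\big(g(x+z)-g(x-z)\big)\,z\,d\mu(z).\tag{3}$$
Indeed, $\Gamma(1-\frac\alpha2)|\xi|^{\alpha-2}=\int_0^\infty e^{-s|\xi|^2}s^{-\alpha/2}ds$. The heat kernel $H_s$ satisfies
$$\nabla H_s*g(x)=\int\frac z{4s}H_s(z)\big(g(x+z)-g(x-z)\big)\,dz,$$
and integrating this against $s^{-\alpha/2}ds$ gives (3).

Let $1<r<\infty$ with $\beta:=d/r>1-\alpha$. For $\theta\ne0$ and $R>0$, Hölder's inequality gives
$$\int_{|z|>R}|g(x+\theta z)|\,|z|\,d\mu(z)\le C|\theta|^{-\beta}R^{1-\alpha-\beta}\|g\|_r.\tag{4}$$
By (3) and (4), for $g\in L^r$ the usual definition $\langle\nabla^{\alpha-1}g,\phi\rangle=-\int g\,\nabla^{\alpha-1}\phi$ makes sense for all $\phi\in C_c^\infty$.

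**Lemma 3.** *Let $g\in L^r$, and suppose that $x\mapsto\int_{|z|<1}|D_zg(x)|\,|z|\,d\mu(z)$ is locally integrable. Then $\nabla^{\alpha-1}g\in L^1_{\rm loc}$, and for a.e. $x$ we have (3) and*
$$-\nabla^{\alpha-1}g(x)=\int v[g](x,z)\,z\,d\mu(z),\qquad v[g](x,z):=-\int_0^1D_zg(x-\theta z)\,d\theta.\tag{5}$$

*Proof.* By the hypothesis and (4), the integral in (3) converges absolutely in $L^1_{\rm loc}$. Multiply it by $\phi\in C_c^\infty$, integrate in $x$, and move the translations onto $\phi$. The result is $-\int g\,\nabla^{\alpha-1}\phi$, which proves (3).

Next, $v[g](x,z)=\int_0^1(g(x-\theta z)-g(x+\theta z))\,d\theta$. The substitution $y=\theta z$ turns $z\,d\mu(z)$ into $\theta^{\alpha-1}y\,d\mu(y)$, and $\int_0^1\theta^{\alpha-1}d\theta=1/\alpha$. So (5) follows from (3) by Fubini's theorem. ∎

## 3. Proof of Theorem 1

We may assume $u_0\neq0$. The scaling $u\mapsto Lu(L^{m-1}t,x)$ reduces the theorem to the case $\|u_0\|_1=1$.

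### Step 1. An ordinary differential equation

For $n\ge2$, let $\mu_n$ be the restriction of $\mu$ to $\{1/n<|z|<n\}$. It is a finite symmetric measure. Replace $v[g]$ by the Riemann sum
$$v_n[g](x,z)=-\frac1n\sum_{j=0}^{n-1}D_zg\big(x-\tfrac jnz\big).$$
The proof rests on the telescoping identity
$$n\Big(v_n[g](x,z)-v_n[g]\big(x-\tfrac zn,z\big)\Big)=2g(x)-g(x+z)-g(x-z).\tag{6}$$

Replace $G$ by $G_n(s)=(|s|^{m-1}-\frac1n)_+\operatorname{sgn}s$. This function is odd, nondecreasing and locally Lipschitz. It satisfies $|G_n|\le|G|$ and $|G_n-G|\le1/n$.

Replace the product $v|u|$ by the upwind flux
$$f(a,b;v)=\tfrac12v\,(|a|+|b|)+\tfrac12|v|\,(a-b).$$
It is nondecreasing in $a$ and nonincreasing in $b$, and $f(s,s;v)=v|s|$. Moreover,
$$|f(a,b;v)-f(a',b';v')|\le|v|\big(|a-a'|+|b-b'|\big)+|v-v'|\big(|a'|+|b'|\big).\tag{7}$$
In particular $|f(a,b;v)|\le|v|(|a|+|b|)$.

Fix a smooth probability density $\rho$ supported in $\{1<|z|<2\}$, and put $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$. Then
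$$\rho_\ell(z)\,dz\le C\ell^\alpha\,d\mu_n(z)\qquad\text{for }1/n\le\ell\le n/2.\tag{8}$$

The approximate problem is
$$\partial_tu_n(x)=-\int n\Big(F_n(x,z)-F_n\big(x-\tfrac zn,z\big)\Big)\,d\mu_n(z),\qquad u_n(0)=\rho_{1/n}*u_0,\tag{9}$$
where the time variable is suppressed and
$$g_n=G_n(u_n),\qquad F_n(x,z)=f\Big(u_n(x),\,u_n\big(x+\tfrac zn\big);\,v_n[g_n](x,z)\Big).$$

Let $X=L^1\cap C_0(\mathbb R^d)$, where $C_0$ denotes the continuous functions vanishing at infinity, with norm $\|\cdot\|_1+\|\cdot\|_\infty$. By (7) and the bound $|v_n[g]|\le2\|g\|_\infty$, the right side of (9) is a map $X\to X$ that is Lipschitz on bounded sets. Hence (9) has a $C^1$ solution with values in $X$, which continues as long as its norm stays bounded. For bounded $\psi$, a change of variables gives
$$\int\psi\,\partial_tu_n\,dx=\iint F_n\;nD_{z/n}\psi\;dx\,d\mu_n.\tag{10}$$

### Step 2. The $L^p$ norms do not increase

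Let $1<p<\infty$. By monotonicity, $f(a,b;v)\le v|s|$ if $a\le s\le b$, and $f(a,b;v)\ge v|s|$ if $b\le s\le a$. Integrating from $a$ to $b$ against $p(p-1)|s|^{p-2}ds$, we get in both cases
$$p\,f(a,b;v)\big(b^{[p-1]}-a^{[p-1]}\big)\le(p-1)\,v\,\big(b^{[p]}-a^{[p]}\big).$$
Take $\psi=p\,u_n^{[p-1]}$ in (10). Apply this inequality, then shift the $x$ variable and use (6):
$$\begin{aligned}\frac d{dt}\|u_n\|_p^p&\le(p-1)\iint v_n[g_n]\;nD_{z/n}u_n^{[p]}\,dx\,d\mu_n\\&=-(p-1)\iint D_zg_n\;D_zu_n^{[p]}\,dx\,d\mu_n\le0.\end{aligned}\tag{11}$$
The last integrand is nonnegative because $g_n$ and $u_n^{[p]}$ are nondecreasing functions of $u_n$.

Letting $p\to1$ and $p\to\infty$, we see that $\|u_n(t)\|_p$ is nonincreasing for all $1\le p\le\infty$. Thus $u_n$ exists for all time, and
$$\|u_n(t)\|_1\le1,\qquad\|u_n(t)\|_\infty\le\|\rho_{1/n}\|_\infty,\qquad \|u_n(t)\|_p\le\|u_0\|_p\ \text{ if }u_0\in L^p.\tag{12}$$

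### Step 3. Decay

Let $M(t)=At^{-d\lambda}$, with $A=A(d,\alpha,m)\ge1$ chosen below, and fix $T>0$. We claim that $\|u_n(t)\|_\infty<M(t)$ on $(0,T]$ for all $n\ge n_0(T)$.

For each $n$ this holds when $t$ is small. Suppose it first fails at $t_0\le T$. Since $-u_n$ solves the same equation, we may assume that
$$u_n(t_0,x_0)=\|u_n(t_0)\|_\infty=M(t_0)=:M$$
for some $x_0$. As $t_0$ is the first contact time,
$$\partial_tu_n(t_0,x_0)\ge M'(t_0)=-d\lambda\,A^{-1/(d\lambda)}M^{m+\alpha/d}.\tag{13}$$

On the other hand, the monotonicity of $f$ gives, at time $t_0$,
$$F_n(x_0,z)\ge M\,v_n[g_n](x_0,z),\qquad F_n\big(x_0-\tfrac zn,z\big)\le M\,v_n[g_n]\big(x_0-\tfrac zn,z\big).$$
So (9), (6) and the symmetry of $\mu_n$ yield
$$\partial_tu_n(t_0,x_0)\le-2M\int\big(g_n(x_0)-g_n(x_0+z)\big)\,d\mu_n(z),\tag{14}$$
where the integrand is nonnegative.

Define $\ell$ by $\|\rho_\ell\|_\infty=M/4$, so that $\ell$ is a constant multiple of $M^{-1/d}$. By (12), $\ell\ge1/n$. Since $M\ge M(T)$, we can choose $n_0(T)$ so that also $\ell\le n/2$ and $(M/2)^{m-1}\ge1/n$.

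The set $S=\{z:u_n(t_0,x_0+z)>M/2\}$ has Lebesgue measure at most $2/M$, so $\int_S\rho_\ell\le\frac12$. Outside $S$, the integrand in (14) is at least $(1-2^{1-m})M^{m-1}$. By (8),
$$\partial_tu_n(t_0,x_0)\le-c\,M^m\ell^{-\alpha}=-c_0M^{m+\alpha/d},\qquad c_0=c_0(d,\alpha,m)>0.$$
This contradicts (13) once $d\lambda A^{-1/(d\lambda)}<c_0$, and the claim is proved.

Interpolating with $\|u_n\|_1\le1$ gives
$$\|u_n(t)\|_p\le A\,t^{-d\lambda(1-1/p)}\qquad(0<t\le T,\ \ 1\le p\le\infty,\ \ n\ge n_0(T)).\tag{15}$$

### Step 4. Bounds on the flux

From now on $n\ge n_0(T)$, and constants may depend on $T$ but not on $n$. Let $N_n(z)=\int_0^T\|F_n(t,\cdot,z)\|_1\,dt$. We show that, for some $\sigma>0$ and all $0<\delta\le1$,
$$N_n(z)\le C,\qquad\int_{\{|z|<\delta\}\cup\{|z|>1/\delta\}}|z|\,N_n(z)\,d\mu_n(z)\le C\delta^\sigma.\tag{16}$$

The hypothesis on $m$ allows us to fix $q>2$ and $r>d$ with
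$$\alpha<q':=\frac q{q-1}<m,\qquad 1-\alpha<\beta:=\frac dr<d(m-1).$$
Since $r(m-1)>1$ and $d\lambda(m-1)=1-\alpha\lambda$, estimate (15) gives
$$\|g_n(t)\|_\infty+\|g_n(t)\|_r\le Ct^{\alpha\lambda-1},\qquad\|F_n(t,\cdot,z)\|_1\le4\|g_n(t)\|_\infty\le Ct^{\alpha\lambda-1}.\tag{17}$$
The function $t^{\alpha\lambda-1}$ is integrable on $(0,T)$, so $N_n\le C$.

*Long segments.* The bound $|f|\le|v|(|a|+|b|)$ and the definition of $v_n$ give
$$\|F_n(\cdot,z)\|_1\le\frac2n\sum_{|j|\le n}\int|u_n(x)|\,\big|g_n\big(x+\tfrac jnz\big)\big|\,dx .$$
For the terms $j\ne0$, use (4) and $\frac1n\sum_{j=1}^n(j/n)^{-\beta}\le\frac1{1-\beta}$. For the term $j=0$, use that $|z|/n\le1$ on the support of $\mu_n$. This gives
$$\int_{|z|>1/\delta}|z|\,\|F_n(\cdot,z)\|_1\,d\mu_n\le C\big(\delta^{\alpha+\beta-1}\|g_n\|_r+\delta^\alpha\|g_n\|_\infty\big).$$
Integrating in $t$ with (17) proves this part of (16).

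*Short segments.* Put $E_n(t)=\big(\int\|D_zg_n(t)\|_q^q\,d\mu_n\big)^{1/q}$ and $p=(m-1)(q-1)$. Then $p>1$ because $q'<m$, and $u_n^{[p]}=G(u_n)^{[q-1]}$. We have $|D_zg_n|\le|D_zG(u_n)|$, and $|a-b|^{q-1}\le2^{q-2}|a^{[q-1]}-b^{[q-1]}|$ for all real $a,b$. Hence
$$|D_zg_n|^q\le2^{q-2}\,D_zg_n\,D_zu_n^{[p]}.$$
By (11) and (15),
$$\int_\tau^TE_n^q\,dt\le C\|u_n(\tau)\|_p^p\le C\tau^{-d\lambda(p-1)}.\tag{18}$$
Since $p/q=(m-1)/q'$, Hölder's inequality in $t$ gives
$$\int_\tau^{2\tau}t^{-d\lambda/q}E_n\,dt\le C\tau^{1/q'-d\lambda p/q}=C\tau^{\alpha\lambda/q'}.$$
These bounds are summable over $\tau=2^{-i}T$, $i\ge1$. Also $\int_{|z|<\delta}|z|^{q'}d\mu=C\delta^{q'-\alpha}$, because $q'>\alpha$. Hölder's inequality in $z$ therefore yields
$$\int_0^Tt^{-d\lambda/q}\int_{|z|<\delta}|z|\,\|D_zg_n\|_q\,d\mu_n\,dt\le C\delta^{1-\alpha/q'}.\tag{19}$$
Finally, by (15),
$$\|F_n(\cdot,z)\|_1\le2\|u_n\|_{q'}\,\|v_n[g_n](\cdot,z)\|_q\le2A\,t^{-d\lambda/q}\|D_zg_n\|_q .$$
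Together with (19), this completes the proof of (16).

### Step 5. Compactness

By (10) and (16), for $\phi\in C_c^\infty(\mathbb R^d)$ the variation of $t\mapsto\int u_n(t)\phi$ on $[0,T]$ is at most $C\|\nabla\phi\|_\infty$. Apply Helly's theorem, diagonally over $T\in\mathbb N$ and over a countable set of $\phi$ dense in $C_0$. Since $\|u_n(t)\|_1\le1$, we obtain a subsequence such that
$$u_n(t)\to u(t)\quad\text{weak-}*\text{ as measures, for every }t\ge0,$$
and $u(0)=u_0$. By (12), (15) and lower semicontinuity of norms, $u(t)$ is a function for every $t>0$ and satisfies (b) and the $L^p$ bounds in (c).

We now show that the convergence is strong. Let $K=[\tau,T]\times B_R$ with $\tau>0$, and let $\varepsilon>0$. The $u_n$ are uniformly bounded for $\tau\le t\le T$, the function $G$ is continuous and strictly increasing, and $G_n\to G$ uniformly. So for large $n$, $|D_zg_n|$ is bounded away from zero wherever $|D_zu_n|>\varepsilon$. That is,
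$$|D_zu_n|\le\varepsilon+C_{\varepsilon,\tau}|D_zg_n|^q\qquad(\tau\le t\le T).$$
Integrate against $\rho_\ell(-z)\,dz$ and over $K$, and use (8) and (18):
$$\limsup_{n\to\infty}\|u_n-\rho_\ell*u_n\|_{L^1(K)}\le\varepsilon|K|+C_{\varepsilon,\tau}\,\ell^\alpha .$$
For fixed $\ell$, the functions $\rho_\ell*u_n$ converge pointwise and boundedly, hence in $L^1(K)$. Taking first $\varepsilon$ and then $\ell$ small shows that $(u_n)$ is Cauchy in $L^1(K)$. Its limit agrees with the weak limit $u(t)$ for a.e. $t$.

After a further extraction, $u_n\to u$ and $g_n\to g:=G(u)$ almost everywhere, and boundedly on each such $K$.

### Step 6. The limit is a solution

By Fatou's lemma, (19) and the first bound in (17) hold with $g,\mu$ in place of $g_n,\mu_n$. Thus Lemma 3 applies to $g(t)$ for a.e. $t$. In (3), the part $|z|<1$ lies in $L^1(0,T;L^q)$ by (19), and the part $|z|>1$ lies in $L^1(0,T;L^\infty)$ by (4) and (17). Hence $\nabla^{\alpha-1}g\in L^1((0,T)\times B_R)$, and by (5)
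$$J=\int F\,z\,d\mu(z),\qquad\text{where }F:=|u|\,v[g].$$

Fix $z$. Translations are continuous in $L^1_{\rm loc}$, so in $L^1(K)$ we have
$$u_n\big(\cdot+\tfrac zn\big)\to u,\qquad v_n[g_n]=v_n[g_n-g]+v_n[g]\to v[g].$$
All these functions are uniformly bounded on $K$. By (7), $F_n\to f(u,u;v[g])=F$ in $L^1(K)$. By (17), the convergence holds in $L^1((0,T)\times B_R)$.

Fatou's lemma now shows that (16) holds with $N(z)=\|F(\cdot,\cdot,z)\|_{L^1(Q_T)}$ and $\mu$ in place of $N_n$ and $\mu_n$. In particular $J\in L^1(Q_T)$.

Let $\varphi\in C_c^\infty(\mathbb R\times\mathbb R^d)$ and $0\le t_1<t_2\le T$. By (10),
$$\int\varphi(t_2)u_n(t_2)-\int\varphi(t_1)u_n(t_1)-\int_{t_1}^{t_2}\!\!\int u_n\partial_t\varphi=\int\Big(\int_{t_1}^{t_2}\!\!\int F_n\,nD_{z/n}\varphi\,dx\,dt\Big)d\mu_n(z).$$
The left side converges to the same expression for $u$, by Step 5. For each $z$, the bracket on the right tends to $\int_{t_1}^{t_2}\!\int F\,z\cdot\nabla\varphi$, and it is bounded by $\|\nabla\varphi\|_\infty|z|N_n(z)$.

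By (16), dominated convergence applies on $\{\delta\le|z|\le1/\delta\}$. The remaining $z$ contribute $O(\delta^\sigma)$, uniformly in $n$ and also in the limit. Letting $\delta\to0$ proves (2).

Finally, take $\varphi=\chi(x/R)$ on $[0,t]$ in (2), where $\chi\in C_c^\infty$ and $\chi(0)=1$. Since $J\in L^1(Q_t)$, letting $R\to\infty$ gives $\int u(t)=\int u_0$. If $u_0\ge0$, then $\|u(t)\|_1\le\int u_0=\int u(t)$, so $u(t)\ge0$. ∎

## 4. Proof of Theorem 2

Let $w(x)=(1-|x|^2)_+^{\alpha/2}$. We first show that $\nabla^{\alpha-1}w\in L^1_{\rm loc}$ and
$$\nabla^{\alpha-1}w(x)=-\frac\lambda k\,x\qquad\text{for }|x|<1.\tag{20}$$
For $\alpha=2$ this says $\nabla w=-2x$, so let $\alpha<2$.

The function $w$ is bounded, compactly supported and in $W^{1,1}$. Thus $\|D_zw\|_1\le C|z|$, and Lemma 3 applies with $r$ close to $1$. In polar coordinates, (3) reads
$$\nabla^{\alpha-1}w(x)=\kappa\int_{S^{d-1}}I(\omega)\,\omega\,d\omega,\qquad I(\omega)=\int_0^\infty\frac{w(x+h\omega)-w(x-h\omega)}{h^\alpha}\,dh .$$

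Let $|x|<1$ and $s>0$. The quadratic polynomial in $h$
$$sh^2-\big(1-|x+h\omega|^2\big)=(1+s)h^2+2(x\cdot\omega)h-(1-|x|^2)$$
has a positive root $h_+(s)$ and a negative root $-h_-(s)$. By Vieta's formula,
$$h_+(s)-h_-(s)=-\frac{2\,x\cdot\omega}{1+s}.$$
For $h>0$, the layer-cake formula gives
$$\frac{w(x\pm h\omega)}{h^\alpha}=\Big(\frac{1-|x\pm h\omega|^2}{h^2}\Big)_+^{\alpha/2}=\int_0^\infty\mathbf 1_{\{h<h_\pm(s)\}}\,d(s^{\alpha/2}).$$
Subtract these two identities and integrate in $h$. Fubini's theorem applies because $\int_0^\infty|h_+-h_-|\,d(s^{\alpha/2})<\infty$. With Euler's beta integral, we get
$$I(\omega)=-2(x\cdot\omega)\int_0^\infty\frac{d(s^{\alpha/2})}{1+s}=-2(x\cdot\omega)\,\Gamma\big(1+\tfrac\alpha2\big)\Gamma\big(1-\tfrac\alpha2\big).$$
Since $\int_{S^{d-1}}(x\cdot\omega)\,\omega\,d\omega=\frac{2\pi^{d/2}}{d\,\Gamma(d/2)}\,x$, it follows that
$$\nabla^{\alpha-1}w(x)=-\frac{2^\alpha\,\Gamma(1+\frac\alpha2)\,\Gamma(\frac{d+\alpha}2)}{d\,\Gamma(\frac d2)}\,x,$$
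which is (20).

By scaling, $\nabla^{\alpha-1}G(U)(t,x)=k\,t^{\lambda-1}(\nabla^{\alpha-1}w)(t^{-\lambda}x)$. This function is locally integrable, and it equals $-\lambda x/t$ where $U>0$. So the flux of $U$ is $J=\lambda xU/t$. Both $U$ and $J$ are integrable on $(\eta,T)\times\mathbb R^d$. For a test function $\varphi$ and $t>0$,
$$\frac d{dt}\int U\varphi\,dx=\frac d{dt}\int\Phi(y)\,\varphi(t,t^\lambda y)\,dy=\int\big(U\partial_t\varphi+J\cdot\nabla\varphi\big)\,dx .$$
Integrating in time gives (2) for $t_1>0$, so $U$ is a weak solution.

Away from $|x|=t^\lambda$, both $U$ and $J$ are smooth, so (1) holds pointwise there. The Hölder continuity holds because $\Phi$ is the power $\frac\alpha{2(m-1)}$ of a bounded nonnegative Lipschitz function. ∎

## References

1. P. Biler, C. Imbert, G. Karch, *The nonlocal porous medium equation: Barenblatt profiles and other weak solutions*, Arch. Ration. Mech. Anal. 215 (2015); arXiv:1302.7219.
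2. R. K. Getoor, *First passage times for symmetric stable processes in space*, Trans. Amer. Math. Soc. 101 (1961).
3. B. Dyda, *Fractional calculus for power functions*, arXiv:1103.3387.
4. L. Caffarelli, J. L. Vázquez, *Nonlinear porous medium flow with fractional potential pressure*, Arch. Ration. Mech. Anal. 202 (2011); arXiv:1001.0410.
5. S. Lisini, E. Mainini, A. Segatti, *A gradient flow approach to the porous medium equation with fractional pressure*, Arch. Ration. Mech. Anal. 227 (2018); arXiv:1606.06787.
6. D. Stan, F. del Teso, J. L. Vázquez, *Existence of weak solutions for a general porous medium equation with nonlocal pressure*, Arch. Ration. Mech. Anal. 233 (2019); arXiv:1609.05139.
7. Q.-H. Nguyen, J. L. Vázquez, *Porous medium equation with nonlocal pressure in a bounded domain*, Comm. Partial Differential Equations 43 (2018); arXiv:1708.00660.
8. N. A. Dao, J. I. Díaz, *Energy and large time estimates for nonlinear porous medium flow with nonlocal pressure in $\mathbb R^N$*, Arch. Ration. Mech. Anal. 238 (2020).
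9. F. del Teso, D. Gómez-Castro, E. R. Jakobsen, *Finite-volume schemes for the Porous-Medium Equation with non-local pressure*, arXiv:2612.10132.
10. J. H. Irving, J. G. Kirkwood, *The statistical mechanical theory of transport processes. IV. The equations of hydrodynamics*, J. Chem. Phys. 18 (1950).
11. B. Engquist, S. Osher, *One-sided difference approximations for nonlinear conservation laws*, Math. Comp. 36 (1981).
12. S. Osher, *Riemann solvers, the entropy condition, and difference approximations*, SIAM J. Numer. Anal. 21 (1984).
13. A. Córdoba, D. Córdoba, *A maximum principle applied to quasi-geostrophic equations*, Comm. Math. Phys. 249 (2004).
14. P. Constantin, V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012).
15. L. H. Loomis, *A note on the Hilbert transform*, Bull. Amer. Math. Soc. 52 (1946).
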